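\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Wc{\mathcal{W}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gl{\mathfrak{l}}
\newcommand\ov[1]{\overline{#1}}
\newcommand\topic[1]{\medskip\noindent\underline{#1}\par\nopagebreak\medskip}

\begin{document}

\title{\LARGE\bf A short proof of Petit's rigidity theorem on contact locally sub-symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petit showed that horizontal pseudoharmonic maps from compact contact locally sub-symmetric spaces of non-compact Hermitian type and higher rank into Sasakian manifolds of nonpositive pseudo-Hermitian complex sectional curvature have parallel differential. We deduce this from one integration by parts along commuting vector fields and one lemma of linear algebra, with no curvature computation on the source and no case analysis.
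\end{abstract}

\noindent
{\bf Keywords:} Sub-symmetric spaces, Sasakian manifolds, pseudoharmonic maps, geometric superrigidity.

\medskip\noindent
{\bf Mathematical subject codes:} 32V05, 53C24, 53C25, 53C35, 58E20

\section{Introduction}

The geometric superrigidity theorems of Mok, Siu and Yeung \cite{MSY} and of Jost and Yau \cite{JY} come from Bochner formulas weighted by a parallel $4$-tensor. The hard part is to show that the weight gives the right sign both to the second order term and to the curvature term of the target. Petit \cite{P2} carried this method over to the contact sub-symmetric spaces of \cite{BFG},\cite{FG}. His main result (\cite{P2}, Theorem 6.1) concerns the compact quotients of the spaces of non-compact Hermitian type other than $SU(d,1)/SU(d)$. It says that $\nabla d\phi=0$ for each horizontal pseudoharmonic map $\phi$ from such a quotient to a Sasakian manifold of nonpositive pseudo-Hermitian complex sectional curvature. The proof starts with a Siu type formula and continues with a second formula, whose weight is built from the Chern-Moser tensor. One sign is then read from the eigenvalue tables of \cite{B},\cite{CV},\cite{Ma} for the six types of Hermitian symmetric spaces. For the other, the reader is referred to the computations of \cite{JY}, pp.~257--273.

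The purpose of this article is to prove the same theorem without a weight. We lift the map to a compact quotient of the automorphism group and integrate by parts along two commuting left-invariant complex vector fields. Because the fields commute, the curvature of the source does not appear. The target contributes a single complex sectional curvature, whose sign is the hypothesis. For two fields of type $(1,0)$, the resulting inequality shows that the map is CR-pluriharmonic. For two fields of opposite types, the same inequality disposes of the rest of the Hessian.

Several of the ideas are borrowed. The first use of the inequality is the argument of Siu \cite{Si} and Sampson \cite{Sa}, adapted to Sasakian manifolds in \cite{P1},\cite{P2} (see also Dong \cite{D}). Integration along left-invariant fields goes back to Matsushima \cite{Ma}, and Bochner formulas averaged over flat planes are used in \cite{MSY}. The closest earlier work is that of Mok on Hermitian locally symmetric spaces \cite{M1},\cite{M2},\cite{M3}, surveyed in \cite{M4}. We owe to him the plan of proving that a second fundamental form vanishes on the zeros of the bisectional curvature and then polarizing; Lemma 3.1 is a form of his polarization argument. Mok works through his metric rigidity theory and its integral formula on the characteristic bundle. Our observation is that the identity behind the Siu-Sampson step already gives this vanishing, and that the polarization reduces to one orthogonal projection. We use no rigidity or vanishing theorem, and no result of \cite{P2}.

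The article is organized as follows. Section 2 fixes the notation and derives the two equations satisfied by a pseudoharmonic map. Section 3 describes the source and contains the algebraic lemma (Lemma 3.1). Section 4 gives the integral formula (Proposition 4.1), and Section 5 the proof of Petit's theorem (Theorem 5.1).

\section{Connection, curvature and pseudoharmonic maps on Sasakian manifolds}

\topic{Connection and curvature}

Let $(M,\theta,\xi,J,g_{\theta})$ be a Sasakian manifold of dimension $2d+1$, with contact distribution $H=\ker\theta$, Reeb field $\xi$ and $\omega=d\theta=g_{\theta}(J\cdot,\cdot)$. The Tanaka-Webster connection $\nabla$ (cf. \cite{T},\cite{W}) makes $\theta,\xi,J,g_{\theta}$ and $\omega$ parallel, and its torsion is
$$T(X,Y)=\nabla_{X}Y-\nabla_{Y}X-[X,Y]=\omega(X,Y)\xi.$$
We put $R(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$. The signs of $T$ and $R$ are opposite to those of \cite{P2}. Metrics are written $\langle\cdot,\cdot\rangle$, and all tensors are extended $\C$-multilinearly, so that $|Z|^{2}=\langle Z,\ov{Z}\rangle$. A Sasakian manifold has \emph{nonpositive pseudo-Hermitian complex sectional curvature} if
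\begin{equation}\label{curv}
\langle R(Z,W)\ov{W},\ov{Z}\rangle\leq 0\qquad\text{for all }Z,W\in H^{\C}.
\end{equation}

\topic{Pseudoharmonic maps}

Suppose that $M$ is compact, and let $N$ be another Sasakian manifold, whose structure we mark with primes. Let $\Pi':TN\to H'$ be the projection along $\xi'$. To a smooth map $\phi:M\to N$ we attach
$$\sigma=\Pi'\circ d\phi\in\Omega^{1}(M;\phi^{*}H'),\qquad v=\sigma(\xi).$$
All connections induced by $\nabla$ and $\nabla'$ over $M$ are written $\nabla$.

\begin{Def}(cf. \cite{P2}) The map $\phi$ is horizontal if $d\phi(H)\subset H'$. It is pseudoharmonic if it is critical for $E(\phi)=\frac{1}{2}\int_{M}|\sigma_{|H}|^{2}$.
\end{Def}

\begin{Le} For all $X,Y\in TM$,
\begin{equation}\label{skew}
(\nabla_{X}\sigma)(Y)-(\nabla_{Y}\sigma)(X)=-\omega(X,Y)\,v.
\end{equation}
If $\phi$ is pseudoharmonic, then $\mathrm{tr}_{H}\nabla\sigma=0$.
\end{Le}

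\noindent{Proof.} The $H'$-valued $1$-form $\Pi'$ is parallel, so its exterior covariant derivative is $\Pi'\circ T'=0$. Its pull-back $\sigma$ is therefore closed, which is (\ref{skew}).

Let $\phi_{t}$ be a variation of $\phi$ with initial velocity $w\in\Gamma(\phi^{*}H')$. The pull-back of $\Pi'$ by $(t,x)\mapsto\phi_{t}(x)$ is closed as well, so $\nabla_{\partial_{t}}(\sigma_{t}(X))=\nabla_{X}w$ at $t=0$. With $\{\epsilon_{j}\}$ a local orthonormal frame of $H$, this gives
$$\frac{d}{dt}E(\phi_{t})_{|t=0}=\int_{M}\sum_{j}\langle\nabla_{\epsilon_{j}}w,\sigma(\epsilon_{j})\rangle=-\int_{M}\langle w,\mathrm{tr}_{H}\nabla\sigma\rangle.$$
For the last equality, note that the divergence of a horizontal field $U$ is $\mathrm{tr}_{H}\nabla U$, since the volume form is parallel and $T(U,\cdot)$ is traceless. As $w$ is arbitrary, the lemma follows. $\Box$

\section{Contact sub-symmetric spaces of non-compact Hermitian type}

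Let $\tilde{M}$ be a simply-connected contact sub-symmetric space of non-compact Hermitian type, with base point $o$. We recall what this means (cf. \cite{BFG},\cite{FG}). The manifold $\tilde{M}$ is Sasakian and fibres over an irreducible Hermitian symmetric space of non-compact type, with Cartan decomposition $\mathfrak{g}=\gl\oplus\gp$. The Lie group $\Gc=PsH(\tilde{M})$ of diffeomorphisms preserving $\theta$ and $J$ acts transitively with compact isotropy, and its Lie algebra contains $\mathfrak{g}$. The orbit map at $o$ identifies $\gp$ with $H_{o}$, and the $\gl$-invariant complex structure of $\gp$ with $J$. The sub-symmetry $\psi\in\Gc$ fixes $o$, with $d\psi=-\mathrm{id}$ on $H_{o}$ and $\mathrm{Ad}\,\psi=-\mathrm{id}$ on $\gp$. The space called $SU(d,1)/SU(d)$ is the one over complex hyperbolic space, which is the only base of rank one.

\topic{Null pairs}

Let $\gp^{+}\subset\gp^{\C}$ be the $\sqrt{-1}$-eigenspace of $J$. We need three textbook facts (\cite{H}, Chapters III and VIII).

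\medskip\noindent
(a) The Killing form $\beta$ of $\mathfrak{g}$ is negative definite on $\gl$ and positive definite on $\gp$.\\
(b) The space $\gp^{+}$ is abelian, and it is an irreducible $\gl^{\C}$-module.\\
(c) If the base has rank at least two, there are nonzero $X,Y\in\gp^{+}$ with $[X,\ov{Y}]=0$, namely root vectors of two strongly orthogonal roots.

\begin{Def} A null pair is a pair $(X,Y)\in\gp^{+}\times\gp^{+}$ with $[X,\ov{Y}]=0$, or equivalently $[\ov{X},Y]=0$.
\end{Def}

\begin{Le} If the base has rank at least two, the tensors $X\otimes Y$, with $(X,Y)$ a null pair, span $\gp^{+}\otimes\gp^{+}$.
\end{Le}

\noindent{Proof.} Let $\Wc$ be their complex span. It is nonzero by (c). The automorphisms $\exp(\mathrm{ad}\,A)$, $A\in\gl$, permute the null pairs, so $\Wc$ is an $\gl^{\C}$-submodule of $\gp^{+}\otimes\gp^{+}$. We show that it is stable under the action on each factor separately.

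Let $(X,Y)$ be a null pair and $A\in\gl^{\C}$. By (a), the Hermitian form $\beta(\cdot,\ov{\,\cdot\,})$ is definite on $\gl^{\C}$. So we can write $A=A_{1}+A_{2}$, with $A_{1}$ in $[\ov{X},\gp^{+}]$ and $A_{2}$ orthogonal to this subspace. Since $Y$ commutes with $\ov{X}$ and with $\gp^{+}$, we have $[A_{1},Y]=0$. For $U=[A_{2},X]\in\gp^{+}$ we have $\beta(U,\ov{U})=\beta(A_{2},[X,\ov{U}])=0$, so $[A_{2},X]=0$. Therefore
$$[A,X]\otimes Y=[A_{1},X]\otimes Y+X\otimes[A_{1},Y]\in\Wc.$$
By symmetry, $X\otimes[A,Y]\in\Wc$ too. Now take a nonzero $X\otimes Y\in\Wc$. Irreducibility in the first factor gives $\gp^{+}\otimes Y\subset\Wc$, and irreducibility in the second gives $\gp^{+}\otimes\gp^{+}\subset\Wc$. $\Box$

\topic{Left-invariant fields}

Let $\Gamma$ be a cocompact discrete subgroup of $\Gc$ and $M=\tilde{M}/\Gamma$. If $\Gamma$ does not act freely, objects on $M$ are understood as $\Gamma$-invariant objects on $\tilde{M}$. Consider the compact manifold $P=\Gamma\backslash\Gc$, with the measure induced by a left Haar measure, and the surjection
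$$\pi:P\to M,\qquad\pi(\Gamma a)=\Gamma a(o).$$
We regard each $X\in\gp$ as a left-invariant vector field on $\Gc$, hence as a vector field on $P$. At every $p\in P$, the map $X\mapsto d\pi(X)$ is an isometry from $\gp=H_{o}$ onto $H_{\pi(p)}$ which commutes with $J$.

\begin{Le} Let $X,Y\in\gp$. Then:\\
(i) $\int_{P}Xh=0$ for every smooth function $h$ on $P$.\\
(ii) The section $d\pi(Y)$ of $\pi^{*}H$ satisfies $\nabla_{X}(d\pi(Y))=0$ for the pull-back connection.
\end{Le}

\noindent{Proof.} (i) The divergence of $X$ is constant by left invariance. Its integral over $P$ is zero, so it vanishes.

(ii) By left invariance it suffices to compute the value $\Lambda(X,Y)\in H_{o}$ of this derivative at the identity of $\Gc$. Conjugation by $\psi$ covers the map $\psi$, which preserves $\nabla$. Hence $-\Lambda(X,Y)=d\psi(\Lambda(X,Y))=\Lambda(-X,-Y)=\Lambda(X,Y)$. $\Box$

\section{An integral formula for horizontal maps}

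Let $\phi$ be a horizontal map from $M=\tilde{M}/\Gamma$ to a Sasakian manifold $N$, and let $D$ be the pull-back connection on $(\phi\circ\pi)^{*}H'$. For $X,Y\in\gp^{\C}$ we define sections of the complexification of this bundle by
$$u_{X}=d(\phi\circ\pi)(X)=\sigma(d\pi(X)),\qquad B(X,Y)=D_{X}u_{Y}.$$
By Lemma 3.2(ii),
\begin{equation}\label{hess}
B(X,Y)=(\nabla_{d\pi(X)}\sigma)(d\pi(Y)).
\end{equation}
Thus $B$ is the restriction of $\nabla\sigma$ to $H\times H$, read in the frames given by $P$.

\begin{Prop} If $X,Y\in\gp^{\C}$ commute, then
$$\int_{P}\langle B(X,\ov{Y}),B(Y,\ov{X})\rangle-\langle B(Y,\ov{Y}),B(X,\ov{X})\rangle=\int_{P}\langle R'(u_{X},u_{Y})\ov{u_{Y}},\ov{u_{X}}\rangle.$$
In particular, the left hand side is nonpositive when $N$ satisfies (\ref{curv}).
\end{Prop}

\noindent{Proof.} The connection $D$ is metric, so Lemma 3.2(i) allows us to integrate by parts:
$$\int_{P}\langle D_{X}u_{\ov{Y}},D_{Y}u_{\ov{X}}\rangle-\langle D_{Y}u_{\ov{Y}},D_{X}u_{\ov{X}}\rangle=\int_{P}\langle(D_{X}D_{Y}-D_{Y}D_{X})u_{\ov{Y}},u_{\ov{X}}\rangle.$$
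Since $[X,Y]=0$, the commutator on the right is $R'(u_{X},u_{Y})$. $\Box$

\section{Rigidity of horizontal pseudoharmonic maps}

\begin{Th}(Petit \cite{P2}) Let $M=\tilde{M}/\Gamma$, where $\tilde{M}$ is a simply-connected contact sub-symmetric space of non-compact Hermitian type, different from $SU(d,1)/SU(d)$, and $\Gamma\subset PsH(\tilde{M})$ is discrete and cocompact. Let $N$ be a Sasakian manifold whose pseudo-Hermitian complex sectional curvature is nonpositive. If $\phi:M\to N$ is horizontal and pseudoharmonic, then $\nabla d\phi=0$.
\end{Th}

\noindent{Proof.} The base has rank at least two; in particular $d\geq 2$.

\medskip\noindent
\emph{Step 1: two fields of type $(1,0)$.} Let $S$ be the symmetric part of $B$. By (\ref{skew}) and (\ref{hess}), $B=S-\frac{1}{2}\omega\otimes v$, where $v$ is lifted to $P$. Choose a basis $Z_{1},\ldots,Z_{d}$ of $\gp^{+}$ with $\langle Z_{j},\ov{Z_{k}}\rangle=\delta_{jk}$, and put $s_{jk}=S(Z_{j},\ov{Z_{k}})$. Then
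$$B(Z_{j},\ov{Z_{k}})=s_{jk}-\frac{\sqrt{-1}}{2}\,\delta_{jk}\,v,\qquad s_{kj}=\ov{s_{jk}},\qquad\sum_{j}s_{jj}=0,$$
the last relation being $\mathrm{tr}_{H}\nabla\sigma=0$. Consequently
\begin{align*}
\sum_{j,k}\langle B(Z_{j},\ov{Z_{k}}),B(Z_{k},\ov{Z_{j}})\rangle&=\sum_{j,k}|s_{jk}|^{2}-\frac{d}{4}|v|^{2},\\
\sum_{j,k}\langle B(Z_{k},\ov{Z_{k}}),B(Z_{j},\ov{Z_{j}})\rangle&=-\frac{d^{2}}{4}|v|^{2}.
\end{align*}
As $\gp^{+}$ is abelian, Proposition 4.1 applies to each pair $(Z_{j},Z_{k})$. Summing, we get
$$\int_{P}\Bigl(\sum_{j,k}|s_{jk}|^{2}+\frac{d(d-1)}{4}|v|^{2}\Bigr)\leq 0.$$
So $v=0$, the form $B$ is symmetric, and $B(X,\ov{Y})=0$ for all $X,Y\in\gp^{+}$.

\medskip\noindent
\emph{Step 2: two fields of opposite types.} Let $(X,Y)$ be a null pair, and apply Proposition 4.1 to the commuting fields $X$ and $\ov{Y}$. By Step 1, $B(X,\ov{X})=0$ and $B(\ov{Y},\ov{X})=\ov{B(X,Y)}$. The inequality therefore reads
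$$\int_{P}|B(X,Y)|^{2}\leq 0.$$
Thus, at each point of $P$, the bilinear map $B$ vanishes on all null pairs. By Lemma 3.1 it vanishes on $\gp^{+}\times\gp^{+}$. Conjugation and Step 1 now give $B=0$, that is, $\nabla\sigma=0$ on $H\times H$.

\medskip\noindent
\emph{Step 3: the Reeb direction.} Since $\sigma(\xi)=v=0$ and $\xi$ is parallel, $(\nabla_{X}\sigma)(\xi)=0$ for all $X\in TM$. By (\ref{skew}), $\nabla_{\xi}\sigma=0$ as well. Hence $\sigma$ is parallel. Horizontality means that $\phi^{*}\theta'=f\theta$ for some function $f$, and then
$$d\phi=\sigma+f\,\theta\otimes\xi'.$$
Differentiating $\phi^{*}\theta'=f\theta$ gives $\omega'(\sigma(X),\sigma(Y))=f\omega(X,Y)$ for $X,Y\in H$. The left hand side defines a parallel tensor, and $\omega$ is parallel and nonzero. So $f$ is constant, and $\nabla d\phi=0$. $\Box$

\medskip
A parabolic geodesic is a regular curve $c$ with $\dot{c}(0)\in H$ and $\nabla_{\dot{c}}\dot{c}=\alpha\xi$ for a constant $\alpha$. As in \cite{P2}, the theorem has the following geometric consequence.

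\begin{Cor} Under the hypotheses of Theorem 5.1, the image of a parabolic geodesic under $\phi$ satisfies the parabolic geodesic equation in $N$, with horizontal initial velocity.
\end{Cor}

\noindent{Proof.} For $\gamma=\phi\circ c$ we have $\dot{\gamma}(0)\in H'$ and $\nabla'_{\dot{\gamma}}\dot{\gamma}=d\phi(\nabla_{\dot{c}}\dot{c})=\alpha f\xi'$, where $\alpha f$ is constant. $\Box$

\begin{Rem} A Sasakian manifold satisfies $R'(\xi',\cdot)=0$ (cf. \cite{D}, Section 1). So Proposition 4.1 holds for every smooth map if we set $u_{X}=\sigma(d\pi(X))$. The same proof then gives $\sigma(\xi)=0$ and $\nabla\sigma=0$ for pseudoharmonic maps which are not assumed horizontal. For compact targets, the first of these two conclusions is in \cite{D}.
\end{Rem}

\end{document}
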